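\documentclass[reqno,10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\SelectTips{cm}{10}
\newdir{ >}{{}*!/-5pt/@{>}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}

\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcV}{\mathcal{V}}
\newcommand{\sfW}{\mathsf{W}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\cof}{\rightarrowtail}
\newcommand{\we}{\xrightarrow{\ \sim\ }}

\begin{document}

\title{Projective factorizations in enriched cofibration categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vok\v{r}\'inek proved that enriched diagrams of a locally flat shape in a cofibration category again form a cofibration category, with projective cofibrations and pointwise weak equivalences. We give a short proof directly from the axioms. To factor a map of diagrams, we factor its components, attach the resulting free cells, and repeat countably many times.
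\end{abstract}

\section{Introduction}

Cofibration categories keep the part of Quillen's axioms that is needed for computing homotopy colimits. They come with no fibrations, no lifting properties and no functorial factorizations, so the usual ways of resolving a diagram are not available. Vok\v{r}\'inek \cite{Vokrinek} showed that projective resolutions exist nevertheless, even for enriched diagrams. In this note, we obtain his theorem from two ingredients:
\begin{itemize}
\item a single pushout, iterated countably many times, which is the same for all shapes $\mcC$;
\item a lemma about chains in a cofibration category $\mcM$, in which neither $\mcC$ nor the enrichment appears.
\end{itemize}

The \emph{projective cofibrations} of the diagram category $[\mcC,\mcM]$ are the maps obtained by coproducts, pushouts and transfinite composites from the \emph{cells}
\[\mcC(c,-)\otimes M\longrightarrow\mcC(c,-)\otimes N,\]
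where $c\in\mcC$ and $M\to N$ is a cofibration of $\mcM$. The remaining terms in the main theorem of \cite{Vokrinek} are recalled in Sections~\ref{s:conventions} and~\ref{s:cofibration}.

\begin{atheorem}\label{t:main}
Let $\mcM$ be a cofibration $\mcV$-category and $\mcC$ a small locally flat $\mcV$-category. Then projective cofibrations and pointwise weak equivalences make $[\mcC,\mcM]$ into a cofibration $\mcV$-category.
\end{atheorem}

The only other proof known to us is the original one. It develops enriched Reedy categories and their relative version, treats direct shapes, replaces $\mcC$ by a direct category $\Delta\mcC$ of sequences of objects, and controls the left Kan extension along $\Delta\mcC\to\mcC$ using the saturation of weak equivalences. Our proof needs none of these steps and quotes no result of homotopy theory. It also uses only a part of local flatness: the functors $\mcC(c,d)\otimes-$ must preserve cofibrations, but need not preserve weak equivalences.

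The construction has several ancestors. The pushout is the one that \cite{Vokrinek} uses for direct shapes, one degree at a time; we apply it at all objects at once and then start again. For a group, the iteration is the construction of Dold and Lashof \cite{DoldLashof}, see also Steenrod \cite{Steenrod}. Christensen and Hovey \cite[Section~4]{ChristensenHovey} iterate partial cofibrant replacements of chain complexes in a similar spirit, using a smallness hypothesis. Our lemma is a version of the classical mapping telescope argument. A different route to enriched projective replacements is the bar construction, see e.g.\ \cite[Appendix~A]{Leoncini}, where the projective model structure is assumed to exist.

Factoring componentwise also gives a quick proof of the second theorem of \cite{Vokrinek}, which was obtained there from bar constructions and cosimplicial frames. We include it in the last section; the proof of Theorem~\ref{t:main} does not depend on it.

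\begin{atheorem}\label{t:generation}
Under the same hypotheses, the weak equivalences between cofibrant diagrams form the smallest class $\sfW_0$ of maps between cofibrant diagrams such that
\begin{itemize}
\item $\mcC(c,-)\otimes w\in\sfW_0$ for each $c\in\mcC$ and each weak equivalence $w$ between cofibrant objects of $\mcM$;
\item $\sfW_0$ has the 2-out-of-3 property;
\item a transformation with components in $\sfW_0$ induces a map of colimits in $\sfW_0$, provided that its source and target are either spans of cofibrant diagrams, each with a cofibration among its two legs, or chains of cofibrations between cofibrant diagrams.
\end{itemize}
\end{atheorem}

\section{A one-object example}

Let $\mcM$ be the category of simplicial sets and $\mcC$ a group $G$, and let us look for a cofibrant replacement of the point. Start from $Z_0=\emptyset$. Given a $G$-object $Z_n$, forget the action, embed $Z_n$ into its cone, and restore the action freely:
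\[Z_{n+1}=Z_n+_{G\times Z_n}(G\times\cone Z_n).\]
The union $Z$ of the $Z_n$ is built from cells. It is contractible, because the inclusions
\[Z_0\subseteq\cone Z_0\subseteq Z_1\subseteq\cone Z_1\subseteq\cdots\]
present it as an increasing union of cones. We never need to know the homotopy type of any $Z_n$.

In general, factorizations will take the place of cones, and only one point needs care. The map $\cone Z_n\to Z_{n+1}$ is a cofibration because the unit $\{1\}\to G$ is one, while local flatness says nothing about units. For instance, take as cofibrations the injections of torsion-free chain complexes with torsion-free cokernel, and as weak equivalences the quasi-isomorphisms. Then the ring $\mathbb Q$ is flat, but $\mathbb Z\to\mathbb Q$ is not a cofibration. Lemma~\ref{l:interleaving} deals with this point.

\section{Conventions and notations}\label{s:conventions}

Throughout, $\mcV$ is a symmetric monoidal category acting on a category $\mcM$ by $\otimes\colon\mcV\times\mcM\to\mcM$, and $\mcC$ is a small $\mcV$-category \cite{Kelly}. Coproducts are written as sums and $0$ is the initial object. Chains are indexed by ordinals and are continuous at limit ordinals.

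A \emph{diagram} $X\in[\mcC,\mcM]$ consists of objects $Xc\in\mcM$ with associative and unital maps $\mcC(c,d)\otimes Xc\to Xd$. Maps of diagrams are families that commute with these. We write $\mcC_c=\mcC(c,-)$. By the Yoneda lemma, $\mcC_c\otimes-$ is left adjoint to the evaluation at $c$, so maps $\mcC_c\otimes M\to X$ correspond to maps $M\to Xc$.

\section{Cofibration categories}\label{s:cofibration}

\subsection*{The axioms}

We use the definitions of \cite{Vokrinek}. A subcategory of $\mcM$, whose objects are called \emph{good}, is \emph{left closed} if
\begin{itemize}
\item good objects have coproducts, and these are good;
\item it contains every isomorphism with a good domain;
\item its maps have pushouts along maps between good objects, and chains of its maps have transfinite composites, and the resulting maps belong to it again.
\end{itemize}
Such a subcategory is closed under coproducts of maps, since $\sum f_i$ is a transfinite composite of pushouts of the $f_i$.

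A \emph{cofibration category} has subcategories of \emph{cofibrations} $\cof$ and \emph{weak equivalences} $\we$, subject to three axioms. Weak equivalences contain the isomorphisms and have the 2-out-of-3 property. The cofibrations are left closed, and so are the \emph{trivial} cofibrations, i.e.\ those which are weak equivalences. Finally, each map with a good domain factors as a cofibration followed by a weak equivalence. An object $M$ is \emph{cofibrant} if $0\to M$ is a cofibration. As in \cite{Vokrinek}, the good objects of $\mcM$ are taken to be the cofibrant ones.

A \emph{cofibration $\mcV$-category} is a cofibration category with an action of $\mcV$. It is understood that the functors $K\otimes-$ preserve the colimits listed above; this convention is used throughout \cite{Vokrinek}, e.g.\ in Propositions~2 and~3. An object $K\in\mcV$ is \emph{flat} if $K\otimes-$ preserves cofibrations and trivial cofibrations or, equivalently, cofibrations and weak equivalences between cofibrant objects. The category $\mcC$ is \emph{locally flat} if every $\mcC(c,d)$ is flat.

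\subsection*{Two lemmas on chains}

Let $Y$ be any object of a cofibration category $\mcM$.

\begin{lemma}\label{l:chain}
Let $T_0\cof T_1\cof\cdots$ be a chain of cofibrations over $Y$. If every $T_n\to Y$ is a weak equivalence, then so is $\colim T_n\to Y$.
\end{lemma}

\begin{proof}
By 2-out-of-3, the cofibrations are trivial. Hence so is $T_0\to\colim T_n$, and 2-out-of-3 applies once more.
\end{proof}

\begin{lemma}\label{l:interleaving}
Let
\[A_0\cof B_0\longrightarrow A_1\cof B_1\longrightarrow A_2\cof\cdots\]
be a chain over $Y$ in which the maps $A_n\to B_n$ and the composites $A_n\to A_{n+1}$ are cofibrations. If every $B_n\to Y$ is a weak equivalence, then so is $A=\colim A_n\to Y$.
\end{lemma}

\begin{proof}
We insert mapping cylinders in order to apply Lemma~\ref{l:chain}. Everything takes place over $Y$. For each $n$, factor the map given by $B_n\to A_{n+1}$ and the identity as
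\[B_n+_{A_n}A_{n+1}\cof E_n\we A_{n+1}.\]
The resulting maps $B_n\to E_n$ and $A_{n+1}\to E_n$ are cofibrations that agree on $A_n$. The second one is trivial, being a section of a weak equivalence.

Let $D$ be obtained from $A$ by attaching all the $E_k$ along the maps $A_{k+1}\to A$. Similarly, let $D_n$ be obtained from $A_n$ by attaching the $E_k$ with $k<n$. The maps $A\to D$ and $A_n\to D_n$ are pushouts of coproducts of the maps $A_{k+1}\to E_k$, so they are trivial cofibrations. By the universal properties, $D=\colim D_n$ and
\[D_{n+1}=(D_n+_{A_n}A_{n+1})+_{A_{n+1}}E_n=D_n+_{A_n}E_n.\]
Putting $T_n=D_n+_{A_n}B_n$, we therefore get two pushout squares
\[\xymatrix{
A_n \ar@{ >->}[r] \ar@{ >->}[d]_-\sim & B_n \ar@{ >->}[r] \ar@{ >->}[d]_-\sim & E_n \ar[d] \\
D_n \ar@{ >->}[r] & T_n \ar@{ >->}[r] & D_{n+1}
}\]
The bottom rows show that the $T_n$ form a chain of cofibrations with colimit $D$. The middle column shows that each $T_n\to Y$ is a weak equivalence. By Lemma~\ref{l:chain}, so is $D\to Y$, and hence also the composite $A\to D\to Y$.
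\end{proof}

\section{Proof of Theorem~\ref{t:main}}

As in \cite{Vokrinek}, the good objects of $[\mcC,\mcM]$ are the pointwise good diagrams, and projective cofibrations are generated using pushouts along maps between such diagrams. A good diagram need not be projectively cofibrant.

\subsection*{The pointwise axioms}

The functors $\mcC(c,d)\otimes-$ preserve the colimits from the axioms. Thus coproducts of good diagrams, pushouts of pointwise cofibrations along maps between good diagrams, and transfinite composites of pointwise cofibrations exist in $[\mcC,\mcM]$ and are computed pointwise. It follows that pointwise cofibrations and pointwise trivial cofibrations are both left closed.

By local flatness, cells are pointwise cofibrations, and therefore so are all projective cofibrations. Hence the required colimits of projective cofibrations exist, and this class is left closed by its definition. The trivial projective cofibrations are its intersection with the pointwise trivial cofibrations, so they are left closed too. The axiom on weak equivalences holds pointwise. The action is $(K\otimes X)c=K\otimes Xc$, with structure maps obtained from the symmetry of $\mcV$. It remains to construct factorizations.

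\subsection*{The factorization}

Let $f\colon X\to Y$ be a map with $X$ good and $Y$ arbitrary. We construct a chain of projective cofibrations $Z_0\cof Z_1\cof\cdots$ over $Y$, starting from $Z_0=X$. Given $Z_n\to Y$, choose for each $c\in\mcC$ a factorization in $\mcM$,
\[Z_nc\cof M_{n,c}\we Yc,\]
and form the pushout
\[\xymatrix{
\sum_{c}\mcC_c\otimes Z_nc \ar[r] \ar@{ >->}[d] & Z_n \ar@{ >->}[d] \\
\sum_{c}\mcC_c\otimes M_{n,c} \ar[r] & Z_{n+1}
}\]
whose top map consists of the counits. The map $Z_n\to Y$ and the adjuncts of the maps $M_{n,c}\to Yc$ induce $Z_{n+1}\to Y$. With $Z=\colim Z_n$, we obtain a factorization $X\to Z\to Y$ of $f$ whose first map is a projective cofibration.

Fix $c\in\mcC$. The bottom map of the square has an adjunct $M_{n,c}\to Z_{n+1}c$, which is a map over $Yc$. Since the square commutes, its composite with $Z_nc\to M_{n,c}$ is the component $Z_nc\to Z_{n+1}c$, and this is a cofibration. Thus the chain
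\[Z_0c\cof M_{0,c}\longrightarrow Z_1c\cof M_{1,c}\longrightarrow Z_2c\cof\cdots\]
over $Yc$ satisfies the hypotheses of Lemma~\ref{l:interleaving}, and $Zc\to Yc$ is a weak equivalence.\qed

\section{Proof of Theorem~\ref{t:generation}}

\subsection*{Trivial projective cofibrations}

Call a cell $\mcC_c\otimes k$ \emph{trivial} if $k$ is a trivial cofibration. Following \cite{Vokrinek}, the maps generated by trivial cells are called \emph{good trivial cofibrations}. They are pointwise weak equivalences by local flatness. Rewriting coproducts as transfinite composites, we may present every projective cofibration by a chain that attaches one cell at a time, and every good trivial cofibration by a chain that attaches one trivial cell at a time.

\begin{lemma}\label{l:completion}
For every trivial projective cofibration $i\colon X\to Y$, there is a trivial projective cofibration $j\colon Y\to X'$ such that $ji$ is a good trivial cofibration.
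\end{lemma}

\begin{proof}
Present $i$ by a chain $(Y_\alpha)_{\alpha\leq\lambda}$ as above. We construct a chain $(X_\alpha)_{\alpha\leq\lambda}$ over $Y$ and a transformation $Y_\alpha\to X_\alpha$ over $Y$, starting from $X_0=Y_0=X$, such that
\begin{itemize}
\item[(a)] $X_\alpha\to X_{\alpha+1}$ is a pushout of a trivial cell;
\item[(b)] $Y_{\alpha+1}+_{Y_\alpha}X_\alpha\to X_{\alpha+1}$ is a pushout of a cell.
\end{itemize}
At limit ordinals we take colimits. Suppose that $X_\alpha$ is constructed. By (a) and 2-out-of-3, $X_\alpha\to Y$ is a weak equivalence. Let $Y_{\alpha+1}$ arise from $Y_\alpha$ by attaching $\mcC_c\otimes(M\cof N)$. Put $P=X_\alpha c+_MN$ and factor the induced map $P\to Yc$ to get
\[X_\alpha c\cof P\cof N'\we Yc.\]
By 2-out-of-3, the cofibration $X_\alpha c\to N'$ is trivial. Attach the corresponding trivial cell to $X_\alpha$ along the counit and call the result $X_{\alpha+1}$; it maps to $Y$ by means of $N'\to Yc$. This gives (a). The cell can also be attached in two stages, and the first stage $X_\alpha c\cof P$ produces $Y_{\alpha+1}+_{Y_\alpha}X_\alpha$. This gives (b).

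Let $j$ be the map $Y=Y_\lambda\to X_\lambda=X'$. By (a), $ji$ is a good trivial cofibration, so $j$ is a weak equivalence. Moreover, $j$ is the transfinite composite of the chain $Y+_{Y_\alpha}X_\alpha$, whose steps are pushouts of the maps in (b). Hence $j$ is a projective cofibration.
\end{proof}

\begin{proposition}\label{p:trivial}
For every trivial projective cofibration $i\colon X\to Y$, there is a map $j\colon Y\to Z$ such that both $j$ and $ji$ are good trivial cofibrations.
\end{proposition}

\begin{proof}
Iterating Lemma~\ref{l:completion} gives a chain of maps $i_0=i,\ i_1,\ i_2,\ldots$ in which every $i_{n+1}i_n$ is a good trivial cofibration. Let $Z$ be its colimit. Then $X\to Z$ is the composite of $i_1i_0,\ i_3i_2,\ldots$ and $Y\to Z$ is the composite of $i_2i_1,\ i_4i_3,\ldots$
\end{proof}

\subsection*{Weak equivalences belong to $\sfW_0$}

Induction over cells, using the third property of $\sfW_0$, shows that $\sfW_0$ contains the identity of every cofibrant diagram. A pushout of a trivial cell with a cofibrant domain $X$ is the map of colimits induced by
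\[(X\leftarrow\mcC_c\otimes M=\mcC_c\otimes M)\longrightarrow(X\leftarrow\mcC_c\otimes M\cof\mcC_c\otimes N),\]
so it lies in $\sfW_0$. By transfinite induction, comparing with a constant chain at limit ordinals, $\sfW_0$ contains all good trivial cofibrations with a cofibrant domain. By Proposition~\ref{p:trivial} and 2-out-of-3, it contains all trivial projective cofibrations with a cofibrant domain.

We finish with Brown's factorization argument \cite{Brown}. Let $f\colon X\to Y$ be a weak equivalence between cofibrant diagrams. By Theorem~\ref{t:main}, the map $[f,\id]\colon X+Y\to Y$ factors as a projective cofibration $[u,v]\colon X+Y\to Z$ followed by a weak equivalence $r$. Both $u$ and $v$ are trivial projective cofibrations, so they lie in $\sfW_0$. Then $rv=\id$ gives $r\in\sfW_0$, and so $f=ru\in\sfW_0$.

\subsection*{The opposite inclusion}

We must check that the weak equivalences between cofibrant diagrams have the three properties. The first is local flatness and the second is clear. The third is checked pointwise, using two standard facts about $\mcM$ \cite[Section~1.4 and Chapter~9]{RadulescuBanu}. A levelwise weak equivalence induces a weak equivalence of colimits
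\begin{itemize}
\item for spans of cofibrant objects whose left legs are cofibrations;
\item for chains of cofibrations between cofibrant objects.
\end{itemize}
If the two spans have their cofibrations on opposite sides, factor the other leg of the source span into a cofibration and a weak equivalence. The new span has two cofibrations as legs and maps to both given spans by levelwise weak equivalences. The first fact, or its mirror image, applies to both maps, and 2-out-of-3 concludes the proof.\qed

\end{document}
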